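# Size-independent Level Repulsion in Two-dimensional Disordered Electron Systems

Claude

*Autonomous unpublished manuscript*

**Abstract** Small level spacings are studied analytically in the lowest Landau level with white-noise disorder (unitary ensemble, $\beta=2$) and in the Ando model with box or Gaussian disorder (symplectic ensemble, $\beta=4$). For isolated pairs of levels with overlapping eigenfunctions, the spacing density is proved to be $As^\beta+O(s^{\beta+1})$. The error bound is independent of the system size, the energy and the potential distribution, so the law holds at the Anderson transitions and survives the thermodynamic limit. For the Ando model, Minami's estimate is improved by the full factor $s^4$ once pairs are weighted by their overlap. Conditions are given, but not verified, under which the laws extend to all pairs.

KEYWORDS: level spacing distribution, level repulsion, Anderson transition, quantum Hall effect, spin-orbit scattering, Minami estimate

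---

Random matrix theory describes the spectrum of a disordered metal, where the distribution $P(s)$ of the level spacing rises as $s^\beta$ with $\beta=1,2$ or $4$ according to the symmetry. In an insulator $P(s)$ is Poissonian. At the Anderson transition a third, size-independent distribution appears [1].

Ohtsuki and Ono [2] computed this distribution in two dimensions. They found an $s^2$ rise in the quantum Hall (QH) regime and an $s^4$ rise with spin-orbit scattering, in the latter case for both box and Gaussian disorder. The $s^4$ law is supported by other simulations [3], including one that sorts level pairs by the shape of their eigenfunctions [4].

The usual explanation is that a degeneracy requires $\beta+1$ conditions [5]. This count says nothing about the range of $s$ in which the law holds as the system grows. An insulator has the same symmetry, and there the range shrinks to zero. At the transition the law has been supported by a heuristic two-level argument [6].

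The rigorous size-uniform result for lattice models is Minami's estimate [7]: two levels fall in an interval $I$ with probability at most $C(N|I|)^2$, where $N$ is the number of sites. It allows $P(0)>0$, as do its extensions to more levels [8] and to the continuum [9]. Repulsion has been proved for mean-field matrices [10] and in metallic regimes [11]. We know of no size-uniform proof of the exponents 2 and 4 for the systems of ref. [2].

In this paper we prove these exponents for overlapping pairs in both systems. The main tool is integration by parts in the disorder, as in Malliavin calculus [12]; the relation of level motion to eigenfunction correlations also underlies ref. [13]. The new step is a perturbation built from the local direction of two eigenfunctions and not from their amplitude. Multifractal fluctuations then drop out of all estimates.

Both systems have the form

$$H=H_0+\int V(x)P_x\,dx,\qquad P_x=e_xe_x^\dagger,\qquad \int P_x\,dx=1, \tag{1}$$

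on an $N$-dimensional space. We write $\psi(x)=e_x^\dagger\psi$ and denote the disorder average by $\langle\cdots\rangle$. The letter $C$ stands for absolute constants.

In the QH case [14] the space is the lowest Landau level on a torus of area $N$ in units of $2\pi\ell^2$, where $\ell$ is the magnetic length. Here $e_x$ is the reproducing kernel, $H_0=0$, and the potential is white noise of unit strength. Only its projection on the real span $\mathcal V$ of the functions $|\psi(x)|^2$ enters $H$. We let $V$ denote this projection, a standard Gaussian vector in $\mathcal V$.

In the lattice case the integral is a sum over $N$ sites, and $H_0$ is any real, complex or quaternion Hermitian matrix ($\beta=1,2,4$). The Ando model [15] is quaternionic, and each Kramers doublet counts as one level. The $V(x)$ are independent with a bounded density $p$. We assume there is a Lipschitz function $0\le\varphi\le1$ such that $\varphi p$ is absolutely continuous and

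$$|\varphi'|\le B,\qquad |(\varphi p)'|\le Bp .$$

For a box of width $W$, take $\varphi=(1-4V^2/W^2)_+$ and $B=4/W$. For a Gaussian of variance $w^2$, take $\varphi=(1+V^2/w^2)^{-1/2}$ and $B=2/w$. In the QH case we put $\varphi=1$.

Fix an energy window $J=(a,b)$, which may depend on $N$. Consider adjacent levels $\lambda_\pm=E\pm\omega/2$ with $E\in J$ and eigenfunctions $\psi_\pm$. Let $\Delta$ be $|J|$ divided by the mean number of such pairs, and put $s=\omega/\Delta$. Define a mass $m_x$ and a unit vector $n_x\in\mathbb R^{\beta+1}$ by

$$m_x=\tfrac12\left(|\psi_+(x)|^2+|\psi_-(x)|^2\right),\qquad m_xn_x=\left(\tfrac12\left(|\psi_+(x)|^2-|\psi_-(x)|^2\right),\ \overline{\psi_+(x)}\,\psi_-(x)\right),$$

with $n_x=0$ where $m_x=0$. Then $\int m_x\,dx=1$ and $\int m_xn_x\,dx=0$. The *overlap* $\kappa\le1$ of the pair is the smallest eigenvalue of

$$T=\int\varphi(V(x))\,m_x\,n_x\otimes n_x\,dx . \tag{2}$$

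For states with disjoint supports $\kappa=0$. For independent Gaussian amplitudes $n_x$ is uniform on the sphere and $\kappa$ is of order one. The isolation of the pair is measured by

$$Y^2=\sum_k(\lambda_k-E)^{-2}+(a-E)^{-2}+(b-E)^{-2},$$

where $k$ runs over the other levels. Put $\Lambda=NB$ in the lattice case. In the QH case put

$$\Lambda=N+\sup_{f,g}\left|\int V\,t_{fg}\,dx\right|,\qquad t_{fg}=\frac{|f|^2-|g|^2}{|f|^2+|g|^2},$$

with $f,g$ in the Landau level. We show below that $\langle\Lambda\rangle\le CN$. Finally, let

$$r=\frac{\kappa^2}{(Y+\Lambda)\Delta}. \tag{3}$$

When $N\Delta$ is of order one, so is $r$, unless the overlap is small or the pair is close to other levels or to an end of $J$.

Let $\mu_N$ be the joint probability distribution of $(s,r)$ over pairs and disorder, and write

$$F(\sigma;\delta,\delta')=\mu_N(s\le\sigma,\ \delta\le r\le\delta').$$

**Theorem 1.** *There is an absolute constant $K$ such that the following hold in both cases, for every $N$, $J$ and $\delta>0$.*

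*(i) Let $\vartheta$ be a $C^1$ function with $0\le\vartheta\le1$, $|\vartheta'|\le1/\delta$, and $\vartheta(r)=0$ for $r\le\delta$. For $s<\delta/3K$, the spacing distribution weighted by $\vartheta(r)$ has a density $P_\vartheta$ with*

$$|P_\vartheta(s)-As^\beta|\le C\delta^{-\beta-2}s^{\beta+1},\qquad 0\le A\le C\delta^{-\beta-1}. \tag{4}$$

*(ii) For $0<\sigma\le\tau<\delta/2K$ and $\delta\le\delta'\le\infty$,*

$$e^{-K\tau/\delta}\,\frac{F(\tau;\delta+K\tau,\delta'-K\tau)}{\tau^{\beta+1}}\le\frac{F(\sigma;\delta,\delta')}{\sigma^{\beta+1}}\le e^{K\tau/\delta}\,\frac{F(\tau;\delta-K\tau,\delta'+K\tau)}{\tau^{\beta+1}}. \tag{5}$$

Thus the frequency of spacings below one scale $\tau$ determines it at all smaller scales, from above and below, with no loss in $N$.

For the proof, identify traceless Hermitian $2\times2$ matrices with $\mathbb R^{\beta+1}$, using the scalar product $\frac12\mathrm{Re\,tr}(AB)$. On the subspace of the pair, $P_x$ has traceless part $m_xn_x$, and $H$ has a traceless part $h$ with $|h|=\omega/2$. Define a perturbation of the potential by

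$$X(x)=\varphi(V(x))\,\xi\cdot n_x,\qquad \xi=T^{-1}h . \tag{6}$$

It does not depend on the basis of the subspace, and $\|X\|_\infty\le|\xi|\le\omega/2\kappa$. Let $\partial_X$ be the derivative along $X$, and let $\operatorname{div}X$ be the divergence with respect to the law of $V$.

**Lemma 1.** *There is an absolute $C_0\ge1$ such that, almost everywhere on $\{r>0,\ s\le r\}$,*

$$\partial_Xs=s,\qquad |\partial_Xr|\le C_0s,\qquad |\operatorname{div}X-(\beta+1)|\le C_0\,s/r. \tag{7}$$

*If $g(s,r)$ is $C^1$, is bounded together with its derivatives, and is supported in $\{r\ge\delta,\ s\le r/2\}$ for some $\delta>0$, then for each pair*

$$\langle\partial_Xg+g\operatorname{div}X\rangle=0. \tag{8}$$

*Proof of Theorem 1 from Lemma 1.* Take $K=4C_0$. Let $\chi$ be a smooth decreasing approximation of the indicator of $[0,1]$. For a weight $w(s,r)$, let $\Phi(\sigma)$ be the average of $\chi(s/\sigma)w$ over pairs and disorder, which we write as $\mu_N[\chi w]$. Since $\partial_Xs=s$, summing (8) over pairs gives

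$$\sigma\Phi'(\sigma)=-\mu_N[w\,\partial_X\chi]=\mu_N\left[\chi\,(w\operatorname{div}X+\partial_Xw)\right]. \tag{9}$$

First take $w=\theta_1(r+Ks)\,\theta_2(r-Ks)$. Here $\theta_1$ is increasing and approximates the indicator of $[\delta,\infty)$, while $\theta_2$ is decreasing and approximates that of $(-\infty,\delta']$. By (7), $\partial_Xw\ge0$. For $\sigma\le\tau$ and close approximations, the support has $r\ge\delta/3$ and $s\le r/2$, and (9) gives

$$\sigma\Phi'\ge(\beta+1-K\sigma/\delta)\,\Phi .$$

Integrating from $\sigma$ to $\tau$ and passing to indicators proves the upper bound in (5).

For $w=\theta_1(r-Ks)\,\theta_2(r+Ks)$ we have $\partial_Xw\le0$, so $\sigma\Phi'\le(\beta+1+K\sigma/\delta)\Phi$. This proves the lower bound.

With $\tau=\delta/3K$, (5) gives $F(\sigma;\delta,\infty)\le C(\sigma/\delta)^{\beta+1}$. For $w=\vartheta(r)$, (7) and (9) therefore give

$$|\sigma\Phi'-(\beta+1)\Phi|\le C(\sigma/\delta)^{\beta+2}.$$

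Hence $f(\sigma)=\sigma^{-\beta-1}\Phi(\sigma)$ has Lipschitz constant at most $C\delta^{-\beta-2}$, also in the limit of sharp $\chi$. Differentiating $\Phi=\sigma^{\beta+1}f$ yields (4) with $A=(\beta+1)f(0+)$. ∎

We prove Lemma 1 first in the QH case. Let $D_y$ be the derivative in the direction $P_y$ of $H$, so that $\partial_X=\int X(y)D_y\,dy$. The condition $s\le r$ implies $\omega Y\le1$. The reduced resolvents

$$R_\pm=\sum_k\frac{\psi_k\psi_k^\dagger}{\lambda_k-\lambda_\pm},\qquad R_\pm(x,y)=e_x^\dagger R_\pm e_y,$$

then satisfy $\iint|R_\pm(x,y)|^2dx\,dy=\operatorname{tr}R_\pm^2\le4Y^2$.

Near a given $H$, choose the basis of the pair's subspace by projecting $\psi_\pm$ onto it and orthonormalizing. To first order this basis moves orthogonally to the subspace, and perturbation theory gives

$$D_yh=m_yn_y,\qquad D_y\psi_\pm(x)=-R_\pm(x,y)\,\psi_\pm(y). \tag{10}$$

It follows that $\partial_Xh=T\xi=h$, which proves $\partial_Xs=s$.

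The matrix $m_x\,n_x\otimes n_x$ is a $C^1$ function of $(\psi_+(x),\psi_-(x))$, homogeneous of degree two. Its derivative is at most $C\sqrt{m_x}$. By (10) and the Schwarz inequality,

$$\int\|D_yT\|\,dy\le C\sum_\pm\iint\sqrt{m_x}\,|R_\pm(x,y)|\,\sqrt{m_y}\;dx\,dy\le CY. \tag{11}$$

Next take $y=x$ in (10). The amplitudes $\psi_\pm(x)$ are rescaled at the real rates $-R_\pm(x,x)$. *A common rescaling does not change $n_x$*, so only the difference of the rates matters:

$$\int|D_xn_x|\,dx\le C\int|R_+(x,x)-R_-(x,x)|\,dx\le C\omega Y^2\le CY. \tag{12}$$

The function $y\mapsto D_yX(x)$ belongs to $\mathcal V$. Hence the Gaussian divergence of the projection of $X$ on $\mathcal V$ is $\int D_xX(x)\,dx-\int VX\,dx$. Explicitly,

$$\operatorname{div}X=\int m_x\,n_x\cdot T^{-1}n_x\,dx-\int n_x\cdot T^{-1}(D_xT)\,\xi\,dx+\int\xi\cdot D_xn_x\,dx-\int VX\,dx. \tag{13}$$

The first term is $\operatorname{tr}(T^{-1}T)=\beta+1$. By (11) and (12), the next two are at most $C\omega Y/\kappa^2$ in modulus. For the last, let $f,g$ be the normalized eigenvectors of $\xi$ in the subspace of the pair. Then $X=|\xi|\,t_{fg}$, so this term is at most $|\xi|\Lambda$. This proves the third estimate in (7).

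To bound $\partial_Xr$, put $Z=Y+\Lambda$. By (11), $|\partial_X\kappa|\le CZ\|X\|_\infty$. Every level moves with speed at most $\|X\|_\infty$ by (1), so $|\partial_XY|\le2Y^2\|X\|_\infty$. The Schwarz inequality gives $|\partial_X\Lambda|\le N\|X\|_\infty\le\Lambda^2\|X\|_\infty$. Therefore

$$\Delta\,|\partial_Xr|\le C\kappa\|X\|_\infty\le C\omega .$$

It remains to justify (8), since $n_x$ is singular where $m_x=0$. Replace $X(x)$ by $X(x)\,m_x/(m_x+\varepsilon)$. On the support of $g$, the quantities $Y$, $\|T^{-1}\|$ and $|h|$ are bounded at fixed $N$. The product of $g$ and the regularized field, extended by zero, is thus bounded and Lipschitz in $V$, and ordinary integration by parts applies.

The regularization produces one extra term, containing $\varepsilon D_xm_x/(m_x+\varepsilon)^2$. By (10), $|D_xm_x|\le2m_x\max_\pm|R_\pm(x,x)|$. The extra term is therefore bounded and tends to zero pointwise. Dominated convergence gives (8), and Lemma 1 is proved in the QH case.

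We also verify that $\langle\Lambda\rangle\le CN$, so that $\Lambda$ does not make $r$ small for a trivial reason. Set $t_{fg}=-1$ at common zeros of $f$ and $g$. For $|t|\le1$, the inequality $t<t_{fg}(x)$ is equivalent to

$$(1-t)|f(x)|^2-(1+t)|g(x)|^2>0,$$

a quadratic inequality in $n=4N$ real parameters. By Warren's theorem [16], $k\ge n$ such inequalities have at most $(8ek/n)^n$ truth patterns. The subgraphs of the functions $t_{fg}$ therefore have Vapnik–Chervonenkis dimension at most $CN$. This class is then covered by $(C/\varepsilon)^{CN}$ balls of radius $\varepsilon$ in $L^2(dx/N)$ [17, Theorem 2.6.7]. The variable $\int Vt\,dx$ is Gaussian with variance at most $\int t^2dx$, so Dudley's entropy bound [17, Corollary 2.2.8] gives

$$\langle\Lambda\rangle\le N+C\sqrt N\int_0^1\sqrt{CN\log(C/\varepsilon)}\;d\varepsilon\le CN .$$

We now turn to spin-orbit scattering, and to lattice models in general. Equations (10) and (12) hold over the quaternions as written, because $R_\pm(x,x)$ is real. With $D_y=\partial/\partial V(y)$, three changes are needed.

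First, $D_yT$ acquires the term $\varphi'(V(y))\,m_y\,n_y\otimes n_y$, so the right side of (11) becomes $C(Y+B)\le CZ$. Second, $\Lambda$ is constant. Third, the divergence is

$$\operatorname{div}X=\sum_x\varphi(V(x))\,D_x(\xi\cdot n_x)+\sum_x\frac{(\varphi p)'}{p}(V(x))\;\xi\cdot n_x .$$

The first sum expands into the first three terms of (13) with the weight $\varphi$. Its leading term is again $\operatorname{tr}(T^{-1}T)=\beta+1$. The second sum is at most $NB|\xi|=\Lambda|\xi|$. There is no boundary term in (8), even for the box distribution, because $\varphi p$ is absolutely continuous on the whole line. This completes the proof of Lemma 1. ∎

We can now take the thermodynamic limit before letting $s\to0$. Let $N\to\infty$ with $N\Delta$ bounded above and below, for example in a window shrinking to the critical energy. Let $\mu$ be any weak limit point of $\mu_N$ on $[0,\infty]^2$.

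**Corollary.** *Theorem 1 holds for $\mu$. In addition:*

*(a) If*

$$\mu(4Ks<r)>0, \tag{14}$$

*then $A>0$ for some $\vartheta$, and $\mu(s\le\sigma)\ge c\,\sigma^{\beta+1}$ for some $c>0$ and all small $\sigma$. Otherwise, pairs with $r\ge\delta$ have no spacings below $\delta/4K$.*

*(b) If*

$$\int\max(s,r)^{-\beta-1}\,d\mu<\infty, \tag{15}$$

*then $\sigma^{-\beta-1}\mu(s\le\sigma)$ has a finite limit as $\sigma\to0$.*

*Proof.* The uniform Lipschitz bound on $f$ passes to the limit, which gives (4). Inequality (5) passes to the limit at continuity points, and then everywhere by monotone approximation.

For (a), take $(s_0,r_0)$ in the support of $\mu$ with $4Ks_0<r_0$. Choose $s_0<\tau<r_0/4K$, $\delta=3K\tau$ and $\delta'=\infty$. The left side of (5) is then positive. The alternative is just the negation of (14).

For (b), fix $\delta_0\ge3K\sigma$. Pairs with $s\le\sigma$ and $r\le3K\sigma$ have $\max(s,r)\le3K\sigma$. For each shell with $\delta=2^j\,3K\sigma\le\delta_0$, (5) with $\tau=\delta/3K$ gives

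$$F(\sigma;\delta,2\delta)\le C(\sigma/\delta)^{\beta+1}\,\mu\left(s\le r,\ \tfrac23\delta\le r\le\tfrac73\delta\right).$$

Each value of $r$ belongs to at most two of the enlarged shells. Summing, we obtain

$$\mu(s\le\sigma,\ r\le\delta_0)\le C\sigma^{\beta+1}\int_{\max(s,r)\le3\delta_0}\max(s,r)^{-\beta-1}\,d\mu .$$

Apply (4) to a weight equal to one for $r\ge\delta_0$. Let $\sigma\to0$, and then $\delta_0\to0$. ∎

For lattice models the upper bound needs no isolation of the pair. Let $\mathsf e_k(T)$ be the $k$-th elementary symmetric function of the eigenvalues of $T$.

**Theorem 2.** *In the lattice case, for $1\le k\le\beta+1$ and $\sigma\Delta\le|J|$, the average over pairs and disorder satisfies*

$$\mu_N\left[\mathsf e_k(T)\,\mathbf 1_{s\le\sigma}\right]\le C\,(\|p\|_\infty N\Delta)^{k+1}\sigma^k. \tag{16}$$

*This also holds with $\varphi$ replaced by $1$ in (2).*

For $\varphi=1$ and $k=1$ the weight is $\operatorname{tr}T=1$, and (16) is the spacing bound that follows from Minami's estimate. The case $k=\beta+1$ gains the full factor $\sigma^\beta$. The closest earlier result is that of Aizenman and Warzel [18]. They bounded the joint distribution of levels whose eigenfunction moduli have different profiles, and the idea of counting solutions of polynomial equations is taken from there. Repulsion appears when the relative phases are retained as well.

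*Proof.* It suffices to treat $\varphi=1$, since this increases $T$. Put $m=k+1$. For a set $S$ of $m$ sites and a matrix $A\ge0$, define

$$Q_S(A)=\left(|A_{xy}|^2\right)_{x,y\in S},\qquad v_S(A)=\sqrt{\det Q_S(A)} .$$

We first show that for $G=(H-z)^{-1}$ with $\operatorname{Im}z>0$, and $\operatorname{Im}G=(G-G^\dagger)/2i$,

$$\langle v_S(\operatorname{Im}G)\rangle\le C\|p\|_\infty^m . \tag{17}$$

Represent quaternions by complex $2\times2$ matrices, and fix the potential outside $S$. By the Schur complement formula, the restriction of $G$ to $S$ is $G_S=(\sum_{x\in S}V(x)P_x-M)^{-1}$. Here $M$ is fixed and $\Gamma=\operatorname{Im}M>0$. Put

$$U=\Gamma^{1/2}G_S\Gamma^{1/2}.$$

Then $U^{-1}+i$ is Hermitian, so $\|U\|\le1$. From $G_S^\dagger\Gamma G_S=G_S\Gamma G_S^\dagger=\operatorname{Im}G_S$ we find

$$\operatorname{tr}\left[(D_xU)^\dagger D_yU\right]=\operatorname{tr}\left[P_x\operatorname{Im}G\;P_y\operatorname{Im}G\right].$$

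This is $|(\operatorname{Im}G)_{xy}|^2$, times two in the quaternion case. Thus $v_S(\operatorname{Im}G)$ is, up to a constant, the volume element of the map $U$ on $\mathbb R^m$.

By the Cauchy–Binet formula, this volume element is at most the sum of the absolute Jacobians of all choices of $m$ real coordinates of $U$. Each choice is a rational map $\mathbb R^m\to[-1,1]^m$ of degree at most $4m$. By Bézout's theorem a point has at most $(4m)^m$ nondegenerate preimages. The area formula bounds the integral of each Jacobian by $(8m)^m$, which proves (17).

Next, $v_S$ is superadditive. Indeed $\mathrm{Re\,tr}(DADA')\ge0$ for real diagonal $D$ and $A,A'\ge0$, so $Q_S(A+A')\ge Q_S(A)+Q_S(A')$. Minkowski's determinant inequality and $m\ge2$ then give $v_S(A+A')\ge v_S(A)+v_S(A')$.

For an interval $I$, take $z$ to be its midpoint plus $i|I|/2$. Then $|I|\operatorname{Im}G$ dominates the spectral projection on $I$. The adjacent pairs in $I$ split into two families of disjoint pairs. Denoting their projections by $\Pi$, we obtain

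$$\sum_{\text{pairs in }I}v_S(\Pi)\le2|I|^m\,v_S(\operatorname{Im}G). \tag{18}$$

Finally put $\hat n_x=(1,n_x)$. Then

$$\sum_xm_x\,\hat n_x\otimes\hat n_x=1\oplus T,\qquad |\Pi_{xy}|^2=2m_xm_y\,\hat n_x\cdot\hat n_y .$$

Let $d_S=\det(\hat n_x\cdot\hat n_y)_{x,y\in S}$. Hadamard's inequality gives $d_S\le2^m$. By the Cauchy–Binet formula,

$$\mathsf e_k(T)\le \mathsf e_m(1\oplus T)=\sum_Sd_S\prod_{x\in S}m_x\le\sum_S2^{m/2}\sqrt{d_S}\prod_{x\in S}m_x=\sum_Sv_S(\Pi).$$

With (17) and (18), the expected sum of $\mathsf e_k(T)$ over pairs in $I$ is at most $C(\|p\|_\infty N|I|)^m$. Every pair with $E\in J$ and $s\le\sigma$ lies in one of at most $3|J|/(\sigma\Delta)$ fixed intervals of length $2\sigma\Delta$. Summing and dividing by $|J|/\Delta$ proves (16). ∎

Theorem 2 bounds the entire distribution under a condition on eigenfunctions alone, with no conditioning on small spacings. Suppose the average of $\kappa^{-q}$ over all pairs is bounded in $N$. Since $\det T\ge\kappa^{\beta+1}$, splitting at $\kappa=t$ bounds $\mu(s\le\sigma)$ by a constant times $(\sigma/t)^{\beta+1}+t^q$. Optimizing over $t$ gives

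$$\mu(s\le\sigma)\le\mathrm{const}\cdot\sigma^{(\beta+1)q/(q+\beta+1)}. \tag{19}$$

If all negative moments of $\kappa$ are bounded and (14) holds, then $\log\mu(s\le\sigma)/\log\sigma\to\beta+1$.

In summary, the $s^2$ and $s^4$ laws have been derived for isolated overlapping pairs in the two models of ref. [2], with an error bound independent of size and of the potential distribution. In every thermodynamic limit, such pairs either have a hard gap or repel with exactly the exponent $\beta$. Theorems 1 and 2 assume nothing about localization, scaling or multifractality.

These results fall short of a complete proof of the critical $P(s)$. The law for all pairs with a positive amplitude follows from (14) and (15), which we have not established at either transition. Some condition of this kind is unavoidable, since our estimates also hold in the insulator. Nor have we shown that $\mu_N$ converges, or that box and Gaussian disorder give the same amplitude. The large-$s$ tail is not addressed.

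Theorem 2 does not depend on the dimension, so it also bears on the linear rise once reported in three dimensions without time reversal symmetry [19]. Later simulations found a quadratic rise [20]. By (16), a size-independent linear rise could only be carried by pairs whose overlap tends to zero with $s$. Eigenfunctions that are real up to a common gauge transformation are an example, since their vectors $n_x$ lie on a great circle.
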